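\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rs}{\mathbin{\widehat+}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Near-Critical Pairs for Restricted Sumsets\\ in Prime Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $A,B\subseteq\F$, let $A\rs B=\{u+v:u\in A,\ v\in B,\ u\ne v\}$.
Zhang and Li determined the distinct sets with $|A\rs B|=|A|+|B|-2$.
We classify the pairs with $|A\rs B|\le|A|+|B|-2+r$ for every $r$ up to a
fixed positive multiple of $p$, provided that $p$ is large and that
$|A|$, $|B|$ and $p-(|A|+|B|-2+r)$ are at least $r+7$. The constant $7$
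is best possible. If these three numbers are at least $300(r+12)$, the
classification holds for all $p$ and $r$. It gives a theorem of Freiman's
$3k-4$ type with sharp bounds: $A$ and $B$ arise from arithmetic
progressions with a common difference by deleting at most $r+1$ terms
from each, and $A\rs B$ contains a progression of length $|A|+|B|-3$.
\end{abstract}

\section{Introduction}

Throughout, $p$ is an odd prime and $[i,j]$ is the set of integers from
$i$ to $j$. For nonempty $A,B\subseteq\F$, put $a=|A|$ and $b=|B|$. The
Cauchy--Davenport bound $|A+B|\ge\min\{p,a+b-1\}$ has two kinds of inverse
result. Vosper's theorem treats equality, and theorems of Freiman's $3k-4$
type treat sumsets that exceed the bound by a moderate amount; see
\cite{Gbook}.

For the restricted sumset
\[
 A\rs B=\{u+v:u\in A,\ v\in B,\ u\ne v\},
\]
the corresponding bound is $|A\rs B|\ge\min\{p,a+b-3\}$, due to Dias da
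Silva and Hamidoune \cite{DH} for $A=B$ and to Alon, Nathanson and Ruzsa
\cite{ANR} in general. When $A\ne B$, the number $3$ can be replaced by
$2$ \cite{ANR,K09}. We study the pairs satisfying
\begin{equation}\label{small}
 |A\rs B|\le a+b-2+r
\end{equation}
for an integer $r\ge-1$. The two sets may be equal or distinct, and no
relation between $a$ and $b$ is assumed.

\subsection{Prior results and the remaining problem}

The case $r=-1$ is due to K\'arolyi \cite{K05,K09}. The work closest to
ours is that of Zhang and Li \cite[Theorem 1.1]{ZL}, who settled $r=0$
for distinct sets. Their classification incorporates \cite{DGHM} for sets
of equal size and \cite{HLY} for $a+b=p$. Its proof solves a system of
coefficient equations attached to the case of equality.

For larger $r$, the results in $\F$ known to us concern $A=B$. Freiman,
Low and Pitman \cite{FLP}, Lev \cite{Lev}, and Vu and Wood \cite{VW} placed
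$A$ in a short progression when $r$ is a small fraction of $a$, under
conditions on the size and density of $A$. For a single set of integers,
the sharp statement is the Freiman--Lev conjecture, recently proved by
Wang and Tang \cite{WT}. For ordinary sumsets of two sets in $\F$, the
sharp $3k-4$ statement is known when the excess is at most a small
multiple of $p$ \cite[Theorem 21.8]{Gbook}. We prove the restricted
counterpart of that result, and obtain normal forms for the pairs.

\subsection{The classification}

A \emph{hole} of a finite set $X\subseteq\Z$ is an element of
$[\min X,\max X]\setminus X$. Given finite nonempty $X,Y\subseteq\Z$ and
an integer $k\ge0$, put
\[
 t=\min Y-\min X,\quad
 P=(X-\min X)\cap[0,k-1],\quad Q=(Y-\min Y)\cap[0,k-1],
\]
\[
 \Sigma=\{u+v:u\in P,\ v\in Q,\ u\ne v+t\}\cap[0,k-1].
\]
If $k-1\notin\Sigma$, we call $(t,k,P,Q)$ a \emph{left end} of $(X,Y)$, of
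\emph{length} $k$ and \emph{weight}
\[
 k+1-|P|-|Q|+|\Sigma|.
\]
Its \emph{windows} are the intervals of $k$ integers starting at $\min X$
and at $\min Y$. A \emph{right end} is a left end of $(-X,-Y)$, with the
windows reflected back.

A \emph{model} is a pair $(X,Y)$ together with a left end and a right end
whose lengths satisfy
\[
 k_1+k_2\le1+\min\{\max X-\min X,\ \max Y-\min Y\}.
\]
Its \emph{weight} is the sum of the weights of the two ends, plus the
total number of holes of $X$ and of $Y$ outside their respective windows.
We say that $(A,B)$ is a \emph{common affine image} of the model if
$|X|=a$, $|Y|=b$, $A=dX+c$ and $B=dY+c$ for some $c,d\in\F$ with $d\ne0$.

\begin{theorem}\label{main}
There is an effectively computable absolute constant $K$ with the
following property. Let $r\ge-1$, let $A,B\subseteq\F$, and put
\[
 m=p-(a+b-2+r),\qquad n=\min\{a,b,m\}.
\]
Assume one of the following conditions:
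\begin{enumerate}[label=\textup{(H\arabic*)},nosep]
\item $n\ge r+7$ and $p\ge K(r+7)$;
\item $n\ge300(r+12)$.
\end{enumerate}
Then \eqref{small} holds if and only if $(A,B)$ is a common affine image
of a model of weight at most $r+1$. In that case there are arithmetic
progressions $I_A\supseteq A$, $I_B\supseteq B$ and $I\subseteq A\rs B$,
all with the same difference, such that
\begin{equation}\label{lengths}
 |I_A|\le a+r+1,\qquad |I_B|\le b+r+1,\qquad |I|\ge a+b-3.
\end{equation}
\end{theorem}

An end of weight $w$ has length $k\le2w+1$, and all offsets with
$|t|\ge k$ behave alike. Hence, for each $r$, the theorem involves a
finite list of ends that does not depend on $p$, $a$ or $b$.
Table~\ref{ends} gives the list for $r\le1$; see Appendix~\ref{app}.

\begin{table}[ht]
\centering
\caption{Ends of weight at most two, up to $(t,k,P,Q)\mapsto(-t,k,Q,P)$.}
\label{ends}
\smallskip
\begin{tabular}{@{}cccl@{}}
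\toprule
Weight&$t$&$k$&$(P,Q)$\\
\midrule
0&0&1&$(\{0\},\{0\})$\\
\midrule
1&any&0&$(\varnothing,\varnothing)$\\
 &0&2&$(\{0\},\{0\})$\\
 &0&3&$(\{0,1\},\{0,1\})$\\
 &1&2&$(\{0,1\},\{0\})$\\
\midrule
2&0&3&$(\{0\},\{0\})$, $(\{0,1\},\{0\})$\\
 &0&4&$(\{0,1\},\{0,1\})$, $(\{0,2\},\{0,2\})$\\
 &0&5&$(\{0,2,3\},\{0,2,3\})$\\
 &$\ge1$&2&$(\{0\},\{0\})$\\
 &1&3&$(\{0,1\},\{0\})$\\
 &2&3&$(\{0,2\},\{0\})$, $(\{0,1,2\},\{0\})$, $(\{0,2\},\{0,1\})$\\
 &3&4&$(\{0,2,3\},\{0,2\})$\\
\bottomrule
\end{tabular}
\end{table}

For $r=0$, one end must have weight zero. Up to symmetry, the models with
$X\ne Y$ are then two intervals with a common endpoint, an interval paired
with itself minus one point, and $([0,b+1],[0,b+1]\setminus\{0,2\})$.
These are the progression families of \cite{ZL} for $b\ge3$.
Theorem~\ref{main} recovers them by a different method and extends the
classification to every higher value of $r$ in its range.

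The bounds \eqref{lengths} are sharp for every $r$. In (H1), the threshold
$r+7$ cannot be lowered to $r+6$ when $r=1$, and it cannot be lowered to
$r+5$ for any $r$. Subsection~\ref{sharp} gives the examples.

Two limitations remain. First, pairs with $n<r+7$ are not classified. At
$r=0$, the theorem of Zhang and Li is therefore still needed for small
$n$, in particular for its exceptional pair in $\mathbb F_{13}$. Second,
our constant $K$ is very large. We expect that the condition on $p$ in
(H1) can be dropped, but we do not prove this. Since
$A\rs B\subseteq A+B$, doing so would give the ordinary $3k-4$ conjecture
modulo a prime \cite[Conjecture 1.2]{G} up to additive constants.

The proof also gives a bound that needs neither (H1) nor (H2).

\begin{theorem}\label{lost}
If nonempty sets $A,B\subseteq\F$ satisfy \eqref{small} with $r\ge-1$,
then $|A+B|-|A\rs B|\le14r+186$.
\end{theorem}

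\subsection{Proof strategy}

Let $C=\F\setminus(-(A\rs B))$. Every solution of $u+v+w=0$ in
$A\times B\times C$ has the form $(d,d,-2d)$, so two different solutions
differ in all three coordinates. This property is symmetric in the three
sets, which lets us work with the two smallest.

Section~\ref{framework} treats the resulting problem for integers. We
reduce modulo the larger diameter, following Lev and Smeliansky \cite{LS};
Lev \cite{Lev} applied that reduction to restricted sums. The input that
gives the constant $7$ is an inequality in cyclic groups conjectured in
\cite{Lev} and proved by Wang \cite{W}. The separation of the missing sums
into a left and a right group adapts an argument of Freiman and of Bardaji
and Grynkiewicz; see \cite{BG}.

Section~\ref{classification} lifts the two smallest sets to the integers.
If all three sets are large compared with $r$, we bound the number of
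solutions and apply an inverse theorem for ordinary sumsets. If just two
are large, we use their almost periods. If only one is large, we use
rectification.

\section{Structural framework}\label{framework}

The sizes of sets $X,Y,Z$ are always denoted by $x,y,z$. A
\emph{solution} for a triple $(X,Y,Z)$ is an element
$(u,v,w)\in X\times Y\times Z$ with $u+v+w=0$. For a positive integer $j$,
the $j$-fold sumset of $Y$ is written $jY$.

\subsection{Additive tools}

Kneser's theorem states that $|X+Y|\ge|X+H|+|Y+H|-|H|$ for finite nonempty
subsets of an abelian group, where $H$ is the stabilizer of $X+Y$
\cite[Theorem 6.1]{Gbook}. We use the Pl\"unnecke--Ruzsa inequalities in
Petridis's form \cite{Pet}: if $|X+Y|\le\lambda x$, then some nonempty
$X'\subseteq X$ satisfies $|X'+Y+E|\le\lambda|X'+E|$ for every finite $E$,
and $|jY|\le\lambda^jx$ for all $j$. We also quote two inverse results.

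\begin{theorem}[Grynkiewicz {\cite[Theorem 1.3]{G}}]\label{gry}
Let $X,Y\subseteq\F$ be nonempty, with $x\ge y$ and $|X+Y|=x+y+g<p$. If
$g+3\le0.0527y$ and $|X+Y|\le p-9(g+3)$, then $X$ and $Y$ lie in
progressions with a common difference and with at most $x+g+1$ and
$y+g+1$ terms, respectively.
\end{theorem}

\begin{theorem}[Green and Ruzsa {\cite[Theorem 1.2]{GR}}]\label{rect}
For every $\lambda\ge1$ there is an effectively computable $c(\lambda)>0$
such that every $W\subseteq\F$ with $|2W|\le\lambda|W|$ and
$|W|\le c(\lambda)p$ lies in a progression with at most $p/4$ terms.
\end{theorem}

\begin{lemma}\label{pollard}
Let $j\ge1$ be an integer. If $X,Y,Z\subseteq\F$ satisfy $x,y,z\ge j$ and
$x+y+z\ge p+2j$, then $(X,Y,Z)$ has at least $j^2$ solutions.
\end{lemma}
\begin{proof}
Put $\nu(s)=|X\cap(s-Y)|$. Pollard's theorem \cite{Pol} states that
$\sum_s\min\{\nu(s),j\}\ge j\min\{p,x+y-j\}$. The terms with $s\notin-Z$
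contribute at most $j(p-z)$, so the others contribute at least
$j\min\{z,x+y+z-p-j\}\ge j^2$.
\end{proof}

The next lemma follows from Wang's result \cite[Corollary 1.2]{W}. This
weaker form needs only the opening step of the argument in
\cite[Section 2]{W}, so we include a proof.

\begin{lemma}\label{cyclic}
Let $X,Y,Z\subseteq\Z/l\Z$. Suppose that $(X,Y,Z)$ has a solution and that
$u-v$ takes the same value on all solutions $(u,v,w)$. Then
$x+y+z\le l+4$.
\end{lemma}
\begin{proof}
Translate $Y$ and $Z$ in opposite directions so that $u=v$ in every
solution. Then $-Z$ meets $X+Y$ but not $X\rs Y$. If the conclusion fails,
then $|X\rs Y|\le x+y-5$. Since $|X\rs Y|\ge\max\{x,y\}-1$, this gives
$x,y\ge4$.

Let $\zeta=e^{2\pi i/l}$. By the Vandermonde determinant, a function
$j\mapsto\sum_{s\in E}c_s\zeta^{sj}$, where $E\subseteq\Z/l\Z$, can vanish
at $|E|$ consecutive integers only if all $c_s$ are zero. Choose nonzero
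functions
\[
 F(j)=\sum_{u\in X}\alpha_u\zeta^{uj},\qquad
 G(j)=\sum_{v\in Y}\beta_v\zeta^{vj}
\]
vanishing on $[1,x-1]$ and on $[x-1,x+y-3]$, respectively. All
$\alpha_u$ and $\beta_v$ are then nonzero. For $e\in\{0,1\}$, the function
\[
 F(j+1)G(j+e)-F(j)G(j+e+1)
 =\sum_{u,v}\alpha_u\beta_v\zeta^{ev}(\zeta^u-\zeta^v)\zeta^{(u+v)j}
\]
has its frequencies in $X\rs Y$ and vanishes on $[1,x+y-5]$. Hence it
vanishes identically.

Suppose that $F(j)G(j)=0$. If $F(j)=0$, the identity with $e=1$ gives
$F(j+1)G(j+1)=0$. Otherwise $G(j)=0$, and the identity with $e=0$ gives
$G(j+1)=0$. In both cases $F(j+1)G(j+1)=F(j)G(j+1)=0$. Starting from
$F(1)=0$, we obtain $F(j)G(j)=F(j)G(j+1)=0$ for all $j\ge1$.

Take $s\in(X+Y)\setminus(X\rs Y)$. The coefficients of $\zeta^{sj}$ in
these two products give
$\sum\alpha_d\beta_d=\sum\alpha_d\beta_d\zeta^d=0$, where $d$ runs over
the one or two elements of $X\cap Y$ with $2d=s$. This forces
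$\alpha_d\beta_d=0$, a contradiction.
\end{proof}

\subsection{Ends and the counting identity}\label{setting}

For the rest of this section, $X,Y\subseteq\Z$ are finite and nonempty.
We fix a \emph{matching} $M\subseteq X\times Y$, by which we mean a set of
pairs with distinct first coordinates, distinct second coordinates and
distinct sums. Put
\[
 S=\{u+v:(u,v)\in(X\times Y)\setminus M\}.
\]
After separate translations, and an interchange if necessary, we assume
\[
 \min X=\min Y=0,\qquad l=\max X\ge l'=\max Y.
\]
The following facts will be used repeatedly.
\begin{enumerate}[label=(F\arabic*),nosep]
\item For $u\in X$ and $v\in Y$, each of $u+Y$ and $X+v$ has at most one
element outside $S$.
\item If $s\notin S$, then $|X\cap(s-Y)|\le1$.
\item If $X'\subseteq X$ and $Y'\subseteq Y$ are nonempty, then
$|S\cap(X'+Y')|\ge|X'|+|Y'|-3$.
\end{enumerate}
The first two follow from the definition. For the third, apply (F1) to
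the $|X'|+|Y'|-1$ elements of $(X'+\min Y')\cup(\max X'+Y')$.

Call a pair of integers $k_1,k_2\ge0$ \emph{admissible} if
$k_1+k_2\le l'+1$ and neither $k_1-1$ nor $l+l'+1-k_2$ lies in $S$. Put
\[
 \sigma_1=|S\cap[0,k_1-1]|,\qquad
 \eps_1=k_1+1-|X\cap[0,k_1-1]|-|Y\cap[0,k_1-1]|,
\]
and define $\sigma_2,\eps_2$ in the same way from $k_2$ and the reflected
sets $l-X$, $l'-Y$, $l+l'-S$. Finally, put
\[
 f=|[k_1,l-k_2]\setminus X|+|[k_1,l'-k_2]\setminus Y|,
\]
\[
 \omega=\eps_1+\sigma_1+\eps_2+\sigma_2+f,\qquad J=[k_1,l+l'-k_2].
\]
When $M$ is the diagonal of the sets before translation, admissible pairs
correspond exactly to models, and $\omega$ is the weight.

\begin{lemma}\label{count}
For an admissible pair, $|S|\le x+y-3+\omega$, with equality if
$J\subseteq S$. Moreover, $|J|\ge x+y-3$, and each of $X,Y$ has at most
$\omega$ holes.
\end{lemma}
\begin{proof}
Counting inside and outside the windows gives
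\[
 x+y=\sum_{i=1}^2(k_i+1-\eps_i)+(l+l'+2-2k_1-2k_2-f)
    =|J|+3-\eps_1-\eps_2-f.
\]
Since $|S|=\sigma_1+\sigma_2+|S\cap J|$, the first assertion follows. By
(F2), the sets $X$ and $k_1-1-Y$ share at most one point of $[0,k_1-1]$.
Thus $\eps_1\ge0$, and likewise $\eps_2\ge0$, so $|J|\ge x+y-3$. By (F1),
$\sigma_1\ge|Y\cap[0,k_1-1]|-1$, so $X$ has at most $\eps_1+\sigma_1$ holes
in its left window. The same argument applies to the right window and
to $Y$.
\end{proof}

\subsection{Reduction modulo the diameter}

We now assume that, for some integer $\rho\ge0$,
\begin{equation}\label{standing}
 |S|\le x+y-3+\rho,\qquad \min\{x,y\}\ge\rho+6.
\end{equation}
In particular,
\begin{equation}\label{nine}
 |S|\le x+y+\min\{x,y\}-9.
\end{equation}
A bar denotes reduction modulo $l$, so $|\bar X|=x-1$ and
$|\bar Y|\ge y-1$. Let
\[
 T=\{s\in[0,l']:s\in S,\ s+l\in S\}.
\]
No element of $l+T$ is the least member of $S$ in its class modulo $l$.
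Together with (F1), this gives
\begin{equation}\label{double}
 |S|\ge|\bar S|+|T|,\qquad |T\cap Y|\ge y-2.
\end{equation}

\begin{lemma}\label{cover}
Assume \eqref{standing} and one of the following conditions:
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item each of $X,Y$ has at most $\min\{x,y\}-4$ holes;
\item $S$ contains $l'+1$ consecutive integers;
\item $\gcd(X\cup Y)=1$, and one of $u-v$, $2u+v$, $u+2v$ is constant on
the pairs $(u,v)\in M$.
\end{enumerate}
Then $\bar S=\Z/l\Z$.
\end{lemma}
\begin{proof}
(a) Here $|\bar X|+|\bar Y|\ge l+3$. Each class therefore has at least
three representations $u+v$ with $u\in X$, $v\in Y$ and $u,v<l$. Two of
them have the same integer sum, which lies in $S$ by (F2).

(b) Let $[c,c+l']\subseteq S$, so that $0\le c\le l$. Suppose first that
$s\notin S$ for some $l'<s<l$. After a reflection we may assume
$s>c+l'$, and then that $s$ is the least integer above $c$ missing from
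$S$. By (F2), the set $s-(Y\setminus\{0\})$ has at least $y-2$ elements in
$S\setminus X$, all below $l$. By (F1), $l+(Y\setminus\{0\})$ has at least
$y-2$ elements in $S$, and $|X\cap S|\ge x-1$. Hence $|S|\ge x+2y-5$,
contrary to \eqref{nine}.

It remains to exclude $s,s+l\notin S$ with $0\le s\le l'$. In that case
$s<c$ and $c+l'<s+l$. By (F2),
\[
 |X\cap[0,s]|\le s+2-|Y\cap[0,s]|,\qquad
 |X\cap[s+l-l',l]|\le l'-s+2-|Y\cap[s,l']|.
\]
Thus $X_0=\{u\in X:s<u<s+l-l'\}$ has at least $x+y-l'-4$ elements. The
five sets
\begin{gather*}
 Y\cap[0,s],\qquad \{u\in X_0:u<c\},\qquad [c,c+l'],\\
 l'+\{u\in X_0:u>c\},\qquad l+(Y\cap[s,l'])
\end{gather*}
are disjoint and have at least $y+|X_0|+l'\ge x+2y-4$ elements in total.
By (F1), at most four of these elements lie outside $S$. This again
contradicts \eqref{nine}.

(c) By \eqref{nine} and \eqref{double},
$|\bar S|\le x+y-7\le|\bar X|+|\bar Y|-5$. Let $Z$ be the complement of
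$-\bar S$ in $\Z/l\Z$, so that $|\bar X|+|\bar Y|+|Z|\ge l+5$. Every
solution for $(\bar X,\bar Y,Z)$ comes from a pair $(u,v)\in M$, and the
differences of its coordinates are the classes of $u-v$, $2u+v$ and
$u+2v$. Lemma~\ref{cyclic}, applied to a suitable ordering of the triple,
shows that there is no solution. Hence $\bar S=\bar X+\bar Y$.

Let $H=d\Z/l\Z$, where $d\mid l$, be the stabilizer of $\bar S$, and
suppose that $d>1$. If $X\subseteq d\Z$, then $Y\cap d\Z$ and
$Y\setminus d\Z$ are nonempty and have disjoint sumsets with $X$. By (F3),
$|S|\ge2x+y-6$, contrary to \eqref{nine}.

Otherwise $|\bar X+H|\ge2|H|$, and Kneser's theorem gives
$|\bar S|>|\bar Y+H|$. Choose a coset $\Lambda\subseteq\bar S$ of $H$ that
misses $\bar Y$. There are nonempty intersections $X',Y'$ of $X,Y$ with
classes modulo $d$ such that $X'+Y'$ reduces into $\Lambda$. We have
$|\bar X+H|\ge|\bar X|+|H|-|X'|$, and similarly for $Y$, so Kneser's
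theorem gives
\[
 |\bar S|-|H|\ge|\bar X|+|\bar Y|-|X'|-|Y'|.
\]
Now count the least elements of $S$ in the classes of
$\bar S\setminus\Lambda$, the elements of $l+(T\cap Y)$, and those of
$S\cap(X'+Y')$. These three sets are disjoint, and hence
\[
 |S|\ge(|\bar S|-|H|)+(y-2)+(|X'|+|Y'|-3)\ge x+2y-7.
\]
This contradicts \eqref{nine}. Therefore $d=1$.
\end{proof}

\begin{proposition}\label{integers}
Under the hypotheses of Lemma~\ref{cover}, there is an admissible pair
with $J\subseteq S$ and $\omega\le\rho$. Consequently each of $X,Y$ has at
most $\rho$ holes, and $S$ contains $x+y-3$ consecutive integers.
\end{proposition}
\begin{proof}
Let $h=l+1-x$ be the number of holes of $X$. Since $|\bar S|=l$,
\eqref{standing} and \eqref{double} give
\begin{equation}\label{holes}
 h+|T\setminus Y|\le\rho.
\end{equation}
For $l'\le s\le l$, we have $|X\cap(s-Y)|\ge y-h\ge2$, and so $s\in S$.
Thus $[0,l+l']\setminus S=L\cup(l+R)$, where
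\[
 L=\{s\in[0,l']:s\notin S\},\qquad R=\{s\in[0,l']:s+l\notin S\}.
\]

We claim that every element of $L$ is smaller than every element of $R$.
If not, choose $s\in L$ and $s'\in R$ with $s-s'\ge0$ as small as possible.
All integers strictly between $s'$ and $s$ lie in $T$, so
$|[s',s]\setminus Y|\le|T\setminus Y|+2$. By (F2), each of the sets
\[
 s-(Y\cap[0,s])\subseteq[0,s],\qquad s'+l-(Y\cap[s',l'])\subseteq[s',l]
\]
contains at most one element of $X$. Their sizes add up to
$y+|Y\cap[s',s]|$, and their intersection lies in $[s',s]$. Therefore
\[
 h\ge y-|[s',s]\setminus Y|-2\ge y-|T\setminus Y|-4.
\]
By \eqref{holes}, this gives $y\le\rho+4$, a contradiction.

Take $k_1=1+\max L$ and $k_2=l'+1-\min R$, with $k_i=0$ when the
corresponding set is empty. By the claim this pair is admissible, and
$J\subseteq S$. Lemma~\ref{count} gives the remaining assertions.
\end{proof}

\section{Classification of near-critical pairs}\label{classification}

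Let $\rho\ge0$ be an integer. A triple $(X,Y,Z)$ of nonempty subsets of
$\F$ is \emph{$\rho$-matched} if
\[
 x+y+z\ge p+3-\rho
\]
and any two of its solutions differ in all three coordinates. We write
$N$ for the number of solutions. Then $N\le\min\{x,y,z\}$ and
\begin{equation}\label{ordinary}
 |X+Y|\le p-z+N\le x+y-3+\rho+N,
\end{equation}
and the same holds for each ordering of the triple.

For $q\in\F$, put $\partial_qX=|(X+q)\setminus X|$. This quantity is even
and subadditive in $q$.

\subsection{The number of lost sums}

\begin{proposition}\label{few}
Every $\rho$-matched triple has $N\le14\rho+172$.
\end{proposition}
\begin{proof}
Suppose that $N>14\rho+172$, and put $\tau=\lceil\sqrt N/2\rceil$. Since
$24\tau<12\sqrt N+24\le N/2+96$, we have
\begin{equation}\label{tau}
 \tau\ge7,\qquad 7\rho+24\tau-9\le N\le4\tau^2.
\end{equation}

\emph{An almost period of $Z$.} Consider the pairs $(X',Y')$ such that
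$|X'|+|Y'|=x+y$, $|X'|\ge|Y'|\ge\tau$, and $(X',Y',Z)$ has at most $N$
solutions. One of $(X,Y)$ and $(Y,X)$ qualifies. Choose such a pair with
$k=|Y'|$ minimal. The Dyson transform
\[
 (X',Y')\longmapsto\bigl(X'\cup(Y'+e),\ Y'\cap(X'-e)\bigr)
\]
preserves the total size and does not increase the number of
representations of any sum. This follows from the identity
$1_U*1_V=1_{U\cup V}*1_{U\cap V}+1_{U\setminus V}*1_{V\setminus U}$.
By minimality, for every $e\in\F$,
\begin{equation}\label{dichotomy}
 Y'+e\subseteq X'\qquad\text{or}\qquad|(Y'+e)\cap X'|<\tau.
\end{equation}
Translate $X'$ and $Y'$ in opposite directions so that $0$ is an element
of $Y'$ occurring in the fewest solutions. Then $|X'\cap(-Z)|\le N/k<z$,
and in particular $X'\ne\F$. By Cauchy--Davenport, at most $|X'|-k+1$
elements $e$ satisfy the first alternative in \eqref{dichotomy}. Choose
$E\subseteq X'$ consisting of $k-1$ elements that satisfy the second.

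Suppose that $k\ge2\rho+8\tau$, so that $N/k\le\tau/2$. The triple
$(E,Y',Z\cup(-X'))$ has at most $N+\tau k\le3\tau k/2$ solutions. Each of
its sets has at least $k-1$ elements, and its total size is at least
\[
 (k-1)+k+(x+y-k+z-N/k)\ge p+(k-\rho-\tau/2)+2.
\]
Lemma~\ref{pollard}, with $j=\lceil(k-\rho-\tau/2)/2\rceil$, gives at least
\[
 \tfrac14(k-\rho-\tau/2)^2\ge\tfrac14k(k-2\rho-\tau)\ge\tfrac74\tau k
\]
solutions, a contradiction. Hence $\tau\le k<2\rho+8\tau$.

Choose distinct $v,v'\in Y'$ that together occur in at most $2N/k$
solutions, and put $q=v-v'$. The set $(Z+v)\cup(Z+v')$ has
$z+\partial_qZ$ elements, of which at most $2N/k$ lie in $-X'$. Therefore
\begin{equation}\label{period}
 \partial_qZ\le\rho-3+k+8\tau^2/k\le3\rho+9\tau-3,
\end{equation}
where the last step uses convexity in $k$.

\emph{Counting the solutions.} If $(u,v,w)$ is a solution for $(X,Y,Z)$,
then $u-q\notin X$ or $w+q\notin Z$, since $v$ occurs in only one solution.
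Thus $N\le\partial_qX+\partial_qZ$. The triple
\[
 \bigl(X\cup(X+q),\ Y,\ Z\cap(Z-q)\bigr)
\]
has at most $2N\le8\tau^2$ solutions. By \eqref{tau} and \eqref{period},
each of its sets has at least $N-\partial_qZ\ge3\tau$ elements, and its
total size is
\[
 x+y+z+\partial_qX-\partial_qZ\ge p+3-\rho+N-2\partial_qZ\ge p+6\tau.
\]
Lemma~\ref{pollard} gives at least $9\tau^2$ solutions, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lost}]
We may assume that $C=\F\setminus(-(A\rs B))$ is nonempty. The solutions
for $(A,B,C)$ have the form $(d,d,-2d)$, so this triple is
$(r+1)$-matched, with $N=|A+B|-|A\rs B|$. Apply Proposition~\ref{few}.
\end{proof}

\subsection{One small set and two large sets}

The first step of the next proof is the count of almost periods that goes
back to Erd\H{o}s and Heilbronn \cite{EH}.

\begin{lemma}\label{gaps}
There is an absolute constant $K_1$ with the following property. Let
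$(X,Y,Z)$ be $\rho$-matched, with $y\ge\rho+2$ and $z\ge x\ge K_1y$. After
a common dilation, there is an integer $h\le x$ such that $Y$ lies in an
interval of $h$ residues, and each of $X,Z$ misses an interval of $h$
residues.
\end{lemma}
\begin{proof}
We take $K_1$ large; implied constants below do not depend on it. We may
assume $0\in Y$. For $U\in\{X,Z\}$, \eqref{ordinary} gives
$|U+Y|\le|U|+3y$. Hence
\begin{equation}\label{iterate}
 \partial_qU\le3jy\qquad(q\in jY-jY).
\end{equation}
Let $\Pi=\{q:\partial_qX\le x/3\}$. Since $\sum_q|X\cap(X+q)|=x^2$ and
$2x\le x+z\le p+1$, we have $|\Pi|\le3x/2<p$. If $9jy\le x$, then the
$\lfloor x/(9jy)\rfloor$-fold sumset of $jY$ lies in $\Pi$. By
Cauchy--Davenport,
\[
 jy/2\le j(y-1)+1\le|jY|\le27jy+1\le28jy.
\]
For large $K_1$ this applies to all $j\le2^{310}$. As $1.02^{300}>56$,
there is $10\le i<310$ such that $V=2^iY$ satisfies $|2V|\le2.04|V|$. We
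have $1024\le|V|=O(y)$ and $p\ge K_1y$, so Theorem~\ref{gry} applies to
$(V,V)$. After a dilation, $V$ lies in an interval of $h\le1.05|V|$
residues. This interval contains $Y$, and $h=O(y)$ is at most $x$.

For $0\le q\le h/2$, the sets $V$ and $V+q$ intersect, because
$3h/2<2|V|$. By \eqref{iterate} and subadditivity, $\partial_qU=O(y)$ for
$1\le q\le2h$. It follows that
$\partial_q(U+Y)\le\partial_qU+3y=O(y)$ in this range.

Suppose that $U$ meets every interval of $h$ residues. Then every interval
$s+[1,2h]$ contains a translate $u+Y$ with $u\in U$. Counting the pairs
$(s,q)$ with $s\notin U+Y$ and $s+q\in U+Y$ gives
\[
 y\,(p-|U+Y|)\le\sum_{q=1}^{2h}\partial_q(U+Y)=O(y^2).
\]
But $p-|U+Y|\ge x-N\ge(K_1-1)y$ by \eqref{ordinary}. This is a
contradiction for large $K_1$.
\end{proof}

\subsection{Lifting to the integers}

\begin{proposition}\label{lift}
If $K$ is large enough, the following holds. Under \eqref{small} and
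\textup{(H1)} or \textup{(H2)}, the sets $A$ and $B$ lie in progressions
with a common difference and with at most $a+r+1$ and $b+r+1$ terms.
\end{proposition}
\begin{proof}
Put $\rho=r+1$ and $C=\F\setminus(-(A\rs B))$. Order the $\rho$-matched
triple $(A,B,C)$ as $(X,Y,Z)$ with $y\le x\le z$. Then
$y\ge n\ge\rho+6$. Let $S_p=(X+Y)\setminus(-Z)$.

Suppose that, after a common dilation, $X$ and $Y$ lift to sets of
integers whose diameters add up to less than $p$. The pairs with sum in
$-Z$ then form a matching $M$. The set $S$ of Subsection~\ref{setting}
corresponds bijectively to $S_p$, so \eqref{standing} holds. Suppose also
that a condition of Lemma~\ref{cover} holds. By
Proposition~\ref{integers}, the two lifts have at most $\rho$ holes each,
and $-Z$ misses an interval of $x+y-3$ residues. Hence $Z$ lies in an
interval of $p-x-y+3\le z+\rho$ residues, and the proposition follows. We
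produce such lifts in three cases.

\emph{Case 1: $y\ge300(r+12)$.} Write $|X+Y|=x+y+g$. By \eqref{ordinary}
and Proposition~\ref{few},
\[
 g+3\le\rho+N\le15\rho+172\le y/19,\qquad p-|X+Y|\ge z-N\ge18y/19.
\]
Since $1/19<0.0527$, Theorem~\ref{gry} gives lifts with at most
$g+1\le y-4$ holes each. Their diameters add up to at most
$x+y+2g=|X+Y|+g<p$, and condition (a) holds.

In the other two cases $y<300(r+12)$. Then (H2) fails, so (H1) holds.

\emph{Case 2: $x\ge K_1y$.} The set $Z^*=\F\setminus(-S_p)$ contains $Z$,
and $(X,Y,Z^*)$ has the same solutions as $(X,Y,Z)$. Apply
Lemma~\ref{gaps} to $(X,Y,Z^*)$. We obtain lifts of $X,Y$ with diameters
\[
 l'\le h-1\le x-1\le l\le p-h-1,
\]
and $S_p$ contains $h\ge l'+1$ consecutive residues. Since $l+l'\le p-2$,
these correspond to consecutive integers in $S$. Thus condition (b) holds.

\emph{Case 3: $x<K_1y$.} Put $W=X+Y$. By \eqref{ordinary} and (H1),
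\[
 |W|\le4x\le4K_1y\le2400K_1(r+7)\le2400K_1p/K.
\]
The Pl\"unnecke--Ruzsa inequalities give a nonempty $X'\subseteq X$ with
\[
 |2W|\le|X'+2Y+2X|\le16|3X|\le16(4K_1)^3|W|.
\]
Choose $K$ so that $2400K_1/K\le c(16(4K_1)^3)$. By Theorem~\ref{rect},
after a dilation $X$ and $Y$ have lifts of diameter less than $p/4$.
Translate these so that their minima are zero, and divide by the greatest
common divisor of their union. The division amounts to a further
dilation. The solutions for $(A,B,C)$ have the form $(d,d,-2d)$, so one of
$u-v$, $2u+v$, $u+2v$ is constant modulo $p$ on $M$. This form varies by
less than $3p/4$ on the lifts, and is therefore constant on $M$ as an
integer. Thus condition (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $(A,B)$ is a common affine image of a model $(X,Y)$ of weight at most
$r+1$, then $|A\rs B|\le|X\rs Y|\le a+b-2+r$ by Lemma~\ref{count}.

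Conversely, assume \eqref{small}. By Proposition~\ref{lift}, after a
common dilation $A$ and $B$ have lifts $X,Y\subseteq\Z$ with at most
$r+1\le n-6$ holes each. Their diameters add up to at most
\[
 a+b+2r=p-m+r+2<p.
\]
Thus $X-Y$ contains at most one multiple of $p$. Translating $Y$ by a
multiple of $p$, we may assume that $u\in X$ and $v\in Y$ are congruent
only when they are equal. Reduction modulo $p$ now maps $X\rs Y$
bijectively onto $A\rs B$. Apply Proposition~\ref{integers} with
$\rho=r+1$, the diagonal matching, and condition (a). It makes $(X,Y)$ a
model of weight at most $r+1$ and gives the progressions in
\eqref{lengths}.
\end{proof}

\subsection{Sharpness}\label{sharp}

If $t\ge2$ and $p>t^2$, no progression with at most $t$ terms contains
$0$, $1$ and $t$. Indeed, its difference $d$ would satisfy $1=id$ and
$t=jd$ with $0<|i|,|j|<t$, so $p$ would divide the nonzero integer $ti-j$.
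In the examples below, $p$ is arbitrarily large.

\emph{The constant $7$.} For $A=B=\{0,\pm1,\pm10,\pm11\}$, we have
\[
 A\rs B=\{0,\pm1,\pm9,\pm10,\pm11,\pm12,\pm21\}.
\]
Thus \eqref{small} holds with $r=1$ and $n=r+6$, but $A$ lies in no
progression with $9$ terms. For any $r\ge-1$, put $a=r+5$ and
$A=B=[0,a-3]\cup\{2a,2a+1\}$. Then
\[
 A\rs B=[1,2a-7]\cup[2a,3a-2]\cup\{4a+1\}
\]
has $2a-2+r$ elements, and $A$ lies in no progression with $a+r+1$ terms.

\emph{The separate conditions on $b$ and $m$.} Let $1\le r<a$,
$A=[0,a-2]\cup\{2a\}$ and $E=[0,r-1]$, so that $|A+E|=a+2r-2$. The choice
$B=E$ satisfies \eqref{small} with $b=r$. The choice
$B=\F\setminus(-(A+E))$ satisfies it with $m=r$, since $A+B$ misses $-E$.
In both cases $A$ lies in no progression with $a+r+1$ terms, however large
the other two parameters are.

\emph{The bounds \eqref{lengths}.} Let $b\ge r+7$, $a=b+2r+2$,
$A=[0,a-1]$ and $B=[0,b-2]\cup\{b+r\}$. Then
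\[
 A\rs B=[1,a+b-3]\cup[a+b-1,a+b+r-1].
\]
Equality holds in \eqref{small}, the shortest progression containing $B$
has $b+r+1$ terms, and the longest interval in $A\rs B$ has $a+b-3$ terms.
Interchanging $A$ and $B$ treats $I_A$.

\appendix
\section{Ends of small weight}\label{app}

An end of length zero has weight one. Let $k\ge1$, so that $0\in P\cap Q$.
Put $\sigma=|\Sigma|$ and $\eps=k+1-|P|-|Q|$; the weight is
$w=\eps+\sigma$. As in Lemma~\ref{count}, $\eps\ge0$ and
$|P|,|Q|\le\sigma+1$. Hence
\begin{equation}\label{length}
 k=\eps+|P|+|Q|-1\le2w+1.
\end{equation}
If $\eps=0$, then $P$ meets $k-1-Q$, so $k-1=2v+t$ for some $v\in Q$ with
$v+t\in P$. Now let $w\le2$. By symmetry we take $t\ge0$, and $|P|\ge|Q|$
when $t=0$.

Suppose that $t=0$. Then $(P\cup Q)\setminus\{0\}\subseteq\Sigma
\subseteq[1,k-2]$.
\begin{itemize}[nosep]
\item If $\sigma=0$, then $P=Q=\{0\}$ and $k=w+1$.
\item If $\sigma=1$, then $P=\{0,s\}$ with $1\le s\le k-2$. By
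\eqref{length}, either $Q=\{0\}$ and $k=3$, or $Q=P$ and $k\in\{3,4\}$.
\item If $\sigma=2$, then $\eps=0$, so $k$ is odd and $4\le k\le5$. Thus
$k=5$, and $P=Q$ is a three-element set containing $2$. The set
$\{0,1,2\}$ has $\sigma=3$, which leaves $\{0,2,3\}$.
\end{itemize}

Suppose that $t\ge1$. Then $Q\cup(P\setminus\{t\})\subseteq\Sigma
\subseteq[0,k-2]$.
\begin{itemize}[nosep]
\item If $\sigma=1$, then $Q=\{0\}$. Either $P=\{0\}$ and $k=2$, or
$P=\{0,t\}$ with $t<k$ and $k\in\{2,3\}$.
\item If $\sigma=2$, then $\eps=0$ and $\Sigma=\{0,s\}$. We have
$Q\subseteq\{0,s\}$, $P\subseteq\{0,s,t\}$, $k\in\{3,4\}$ and
$k-1\in\{t,2s+t\}$. For $k=3$ this gives $s=1$, $t=2\in P$ and
$|P|+|Q|=4$. For $k=4$, both inclusions are equalities and $s\ne t$, so
$t=3$. Here $s=1$ would put $2$ in $\Sigma$, so $s=2$.
\end{itemize}
These are the entries of Table~\ref{ends}. Direct substitution shows that
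each satisfies $k-1\notin\Sigma$ and has the stated weight.

\end{document}
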